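\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathbf{B}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\1{\mathbf{1}}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}}
\def\SLLN{\operatorname{SLLN}}
\def\MZ{\operatorname{MZ}}

\begin{document}

\title[On the SLLN under $k$-wise independence]{On the Strong Law of Large Numbers for $k$-wise Independent Random Variables in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key Words and Phrases:} strong law of large numbers, $(p,q)$-type strong law of large numbers, pairwise independence, $k$-wise independence, stable type $p$ Banach space, UMD space.}
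\subjclass[2020]{Primary 60F15, 60B12; Secondary 46B09, 46B20}

\begin{abstract}
For independent summands, Beck's strong law of large numbers (SLLN), the Marcinkiewicz--Zygmund SLLN and the $(p,q)$-type SLLN are governed by the stable type of the Banach space. On the real line, pairwise independence is enough for the classical laws. We prove that in Banach spaces no fixed order of independence is enough. There is a UMD space of type $2$ in which, for every $k$, some bounded symmetric $k$-wise independent sequence has partial sums of order $n/\sqrt{k}$, the largest order compatible with type $2$. We also determine all possible critical exponents. Given any $1\le p_2\le p_3\le\cdots\le 2$, we construct a UMD space of type $2$, and of cotype $s$ for all $s>2$, in which the laws with normalization $n^{1/p}$ hold under $k$-wise independence if and only if $p<p_k$. In particular, for each $k$ there is such a space in which $(k+1)$-wise independence gives the SLLN for all $1\le p<2$, while $k$-wise independence does not even give the weak law.
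\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Let $\B$ be a real separable Banach space, let $\{X_n,n\ge1\}$ be $\B$-valued random variables, and put $S_n=X_1+\cdots+X_n$. For an integer $k\ge2$, the sequence is called \emph{$k$-wise independent} if any $k$ or fewer of its terms are independent. It is \emph{stochastically dominated} by a nonnegative random variable $X$ if $\P(\|X_n\|>t)\le\P(X>t)$ for all $n\ge1$ and $t\ge0$. For type, cotype, stable type and the UMD property, see \cite{HNVW,MarcusWoyczynski,Pisier16}. We recall that a space of type $2$ has stable type $p$ for every $p<2$, and that stable type $1$ is the same as B-convexity.

When the summands are independent, the geometry of $\B$ decides exactly which strong laws of large numbers (SLLN) hold. The case $p=1$ of the following result goes back to Beck, and was the origin of the notion of B-convexity.

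\begin{proposition}[Beck \cite{Beck62}, Marcus and Woyczy\'nski \cite{MarcusWoyczynski}, Woyczy\'nski \cite{Woyczynski}]\label{prop:beck}
Let $1\le p<2$. The space $\B$ has stable type $p$ if and only if
\begin{equation}\label{eq:MZ}
S_n/n^{1/p}\longrightarrow0\quad\text{almost surely (a.s.)}
\end{equation}
for every independent mean zero sequence that is stochastically dominated by some $X$ with $\E X^p<\infty$.
\end{proposition}

Building on work of Hechner and Heinkel \cite{HechnerHeinkel}, Li, Qi, and Rosalsky \cite{LQR16} introduced the $(p,q)$-type SLLN
\begin{equation}\label{eq:pq}
\sum_{n=1}^\infty\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)^q<\infty\quad\text{a.s.}
\end{equation}
For $1<p<2$ and $q\ne p$, the relevant moment condition is
\begin{equation}\label{eq:moment}
\begin{cases}
\int_0^\infty\P^{q/p}(X^q>t)\,\mathrm{d}t<\infty&\text{ if }\ q<p,\\[1mm]
\E X^p<\infty&\text{ if }\ q>p.
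\end{cases}
\end{equation}
Th\`anh showed that this law is governed by the same geometry.

\begin{proposition}[Th\`anh {\cite[Section 3]{Thanh}}]\label{prop:thanh}
Let $1<p<2$, $q>0$ and $q\ne p$. The space $\B$ has stable type $p$ if and only if \eqref{eq:pq} holds for every independent mean zero sequence that is stochastically dominated by some $X$ satisfying \eqref{eq:moment}.
\end{proposition}

On the real line much less than independence is needed. For identically distributed summands, Etemadi \cite{Etemadi} proved Kolmogorov's SLLN under pairwise independence, and Rio \cite{Rio} did the same for the Marcinkiewicz--Zygmund SLLN; see also \cite{CTT,ThanhBK}. Etemadi's theorem extends to every separable Banach space by approximation with simple functions. The known extensions to non-identically distributed pairwise independent vectors in general Banach spaces rely on compactness assumptions of the same kind; see \cite{BCS} and, for recent results, \cite{SangThuan}. Other weakenings of independence in Banach spaces were studied by Beck and Warren \cite{BeckWarren} and by Beck \cite{Beck74}.

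This leaves a basic question. Does Beck's theorem hold for pairwise independent sequences, or at least for $k$-wise independent sequences with $k$ depending on the space? More generally, what does the geometry of $\B$ say about the following properties?

\begin{definition}
Let $k\ge2$ and $1\le p<2$. We say that $\B$ has property $\MZ(p,k)$ if \eqref{eq:MZ} holds for every $k$-wise independent mean zero sequence that is stochastically dominated by some $X$ with $\E X^p<\infty$. For $p>1$, $q>0$ and $q\ne p$, we say that $\B$ has property $\SLLN(p,q,k)$ if \eqref{eq:pq} holds for every $k$-wise independent mean zero sequence that is stochastically dominated by some $X$ satisfying \eqref{eq:moment}.
\end{definition}

To our knowledge, no B-convex space without $\MZ(1,2)$ was known. Our first theorem answers the first question in the negative, for all $k$ at once and under very strong geometric hypotheses.

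\begin{theorem}\label{thm:failure}
There is a separable UMD space $\B$, of type $2$ and of cotype $s$ for every $s>2$, such that the following statements hold for every $k\ge2$. In each of them the $X_i$ are $k$-wise independent, symmetric and of norm at most $1$.
\begin{itemize}
\item[(i)] There is a sequence $\{X_i,i\ge1\}$ such that
\[\liminf_{n\to\infty}\frac{\|S_n\|}{n}\ge\frac1{8\sqrt{k+1}}\quad\text{a.s.}\]
\item[(ii)] For every $n\ge k$ there are $X_1,\dots,X_n$ with $\E\|S_n\|\ge n/(3\sqrt{k+1})$.
\item[(iii)] For every sequence of numbers $\delta_n\to0$ there is an identically distributed sequence $\{X_i,i\ge1\}$ such that, a.s., $\|S_n\|\ge\delta_nn$ for all large $n$.
\end{itemize}
\end{theorem}

Thus Beck's theorem fails under $k$-wise independence, and Etemadi's theorem admits no rate of convergence, even for bounded summands. Theorem \ref{thm:failure} is the extreme case of our main result, which describes every way in which the critical exponent can depend on $k$.

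\begin{theorem}\label{thm:main}
Let $1\le p_2\le p_3\le\cdots\le2$ be arbitrary. There is a separable UMD space $\B$, of type $2$ and of cotype $s$ for every $s>2$, such that the following statements hold for every $k\ge2$.
\begin{itemize}
\item[(i)] For $1\le p<2$, the space $\B$ has $\MZ(p,k)$ if and only if $p<p_k$.
\item[(ii)] For $1<p<2$, $q>0$ and $q\ne p$, the space $\B$ has $\SLLN(p,q,k)$ if and only if $p<p_k$.
\item[(iii)] There is a $k$-wise independent symmetric sequence in the unit ball of $\B$ with
\[\liminf_{n\to\infty}\frac{\|S_n\|}{n^{1/p_k}}\ge\frac1{8\sqrt{k+1}}\quad\text{a.s.}\]
There is also an identically distributed one with $\liminf_nn^{-1/p_k}\|S_n\|\ln n>0$ a.s.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sharp}
These statements are best possible in the following senses.

(i) Property $\MZ(p,k)$ implies $\MZ(p,k+1)$. So the critical exponents of any Banach space are nondecreasing in $k$, and Theorem \ref{thm:main} shows that there is no other constraint.

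(ii) The order $n/\sqrt k$ is optimal. Let $\B$ have type $2$ with constant $T$, and let the $X_i$ be $k$-wise independent, of mean zero and of norm at most $1$. Cut the sequence into blocks of length $b=\lfloor k/2\rfloor$. The norms of the block sums are bounded and pairwise independent, and their means are at most $2T\sqrt b$ (see \cite{HoffmannPisier}). Hence $\E\|S_n\|\le2T\lceil n/b\rceil\sqrt b$, and the scalar SLLN gives $\limsup_n\|S_n\|/n\le2T/\sqrt b$ a.s.

(iii) Cotype $2$ cannot be added. By Kwapie\'n's theorem \cite{Kwapien} the space would be isomorphic to a Hilbert space, and there all the laws hold with $k=2$ by Proposition \ref{prop:laws} below.

(iv) A UMD space of type $2$ has martingale type $2$. It therefore has an equivalent uniformly convex norm and an equivalent $2$-uniformly smooth norm (see \cite{Pisier16}).
\end{remark}

Taking $p_2=\cdots=p_k=1$ and $p_j=2$ for $j>k$, we obtain a complete transition at any prescribed order of independence.

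\begin{corollary}\label{cor:threshold}
For every $k\ge2$ there is a separable UMD space of type $2$ that has $\MZ(p,k+1)$ and $\SLLN(p,q,k+1)$ for all $p$ and $q$ for which they are defined, and in which a bounded symmetric $k$-wise independent sequence fails the weak law of large numbers.
\end{corollary}

The spaces are $\ell_2$-sums of finite-dimensional ones. We first find $n$ signed unit vectors that are $k$-wise independent and whose sum is very likely to lie in a fixed set of ``words'', small families of which are almost disjointly supported. We then define a norm that is large on every word. On any small set of coordinates this norm is equivalent to the norm of a subspace of $\ell_2\oplus\ell_r$, where $r$ is slightly larger than $2$, and these local descriptions can be extended consistently as the set grows. A martingale is large on only a small set of coordinates, so it cannot distinguish the space from $\ell_2\oplus\ell_r$. The same is true of a $(k+1)$-wise independent sequence, because $k+1$ independent and well spread points rarely lie in a common word.

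Several ingredients have antecedents. The norm, a supremum over disjoint families of sets, follows the pattern of James's tree space \cite{James}. The closure operation and the extension step in Section \ref{sec:words} are related to ideas of Hrushovski \cite{Hrushovski} and of Feldman, Friedman, and Pippenger \cite{FFP}. The comparison of two local descriptions is analogous to the change of root of a tree in Pytlik and Szwarc \cite{PytlikSzwarc}. The passage from approximate to exact $k$-wise independence adapts an argument of Alon, Goldreich, and Mansour \cite{AGM}.

In Section \ref{sec:laws} we derive the strong laws from a moment inequality. Section \ref{sec:words} constructs the finite-dimensional spaces. Their geometry is studied in Section \ref{sec:geometry}, and the moment inequality is proved for them in Section \ref{sec:moment}. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:failure} and \ref{thm:main}, and Section \ref{sec:remark} some further remarks.

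We write $|x|_r$ for the $\ell_r$-norm of a vector, $|A|$ for the cardinality of a set, and $\1(A)$ or $\1_A$ for an indicator. The letter $C$ denotes a constant that may change from line to line. In Sections \ref{sec:words}--\ref{sec:moment} it is absolute.

\section{A moment inequality implies the strong laws}\label{sec:laws}

Given finitely many random variables $X_i$, we put
\begin{equation}\label{eq:mu}
\mu=1+\sum_i\P(X_i\ne0).
\end{equation}
This number plays the role of the number of summands. We begin with three elementary inequalities; compare \cite{CBS}.

\begin{lemma}\label{lem:pair}
Let $X_1,\dots,X_m$ be pairwise independent. Let $\xi_i\ge0$ and $U_i\in\R^d$ be functions of $X_i$ that vanish when $X_i=0$, with $U_i$ square integrable. Then
\begin{itemize}
\item[(i)] $\E\big(\sum_i\xi_i\big)^2\le\mu\sum_i\E\xi_i^2$;
\item[(ii)] $\E\big(\sum_i\xi_i\big)^q\le\sum_i\E\xi_i^q+\big(\sum_i\E\xi_i\big)^q$ for $1\le q\le2$;
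\item[(iii)] $\E\big|\sum_i(U_i-\E U_i)\big|_r^2\le4\mu^{|1-2/r|}\sum_i\E|U_i|_r^2$ for $1\le r<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take expectations in $(\sum_i\xi_i)^2\le\sum_i\xi_i^2\sum_j\1(X_j\ne0)$. For (ii), note that
\[\Big(\sum_i\xi_i\Big)^q\le\sum_i\xi_i^q+\sum_i\xi_i\Big(\sum_{j\ne i}\xi_j\Big)^{q-1},\]
and apply Jensen's inequality conditionally on $X_i$ to the $i$th term of the last sum.

For (iii), regard $(U_i)$ as one function on the disjoint union of the measure spaces $(\{X_i\ne0\},\sigma(X_i),\P)$, and allow complex values. The linear map $(U_i)\mapsto\sum_i(U_i-\E U_i)$ acts between $L_2(\ell_r^d)$-spaces. Its norm is at most $1$ for $r=2$, by orthogonality. It is at most $2\sqrt\mu$ for $r=1$ and $r=\infty$, by (i). Complex interpolation gives (iii).
\end{proof}

The proof of the next proposition uses the multilevel truncation of Rio \cite{Rio}; see also \cite{ThanhBK}.

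\begin{proposition}\label{prop:laws}
Let $k\ge2$ and $1\le p<\rho<2$. Suppose that there is a constant $K$ such that
\begin{equation}\label{eq:key}
\E\Big\|\sum_i(X_i-\E X_i)\Big\|^2\le K\mu^{2/\rho-1}\sum_i\E\|X_i\|^2
\end{equation}
for every finite $k$-wise independent family of square integrable $\B$-valued random variables. Then $\B$ has $\MZ(p,k)$. If $p>1$, then $\B$ also has $\SLLN(p,q,k)$ for every $q\ne p$.
\end{proposition}

\begin{proof}
Let $\{X_i,i\ge1\}$ be $k$-wise independent, of mean zero and stochastically dominated by $X$. For $j\ge0$, put
\[u_j=\inf\{t\ge0:\P(X>t)\le2^{-j}\},\qquad a_j=2^{-j/p}u_j.\]
Then $u_0=0$, $\P(X>u_j)\le2^{-j}$, and $\P(X>t)>2^{-j}$ for $0\le t<u_j$. Hence for $s>0$,
\begin{equation}\label{eq:a}
\sum_ja_j^s=\int_0^\infty\sum_j2^{-js/p}\1(t<u_j^s)\,\mathrm{d}t\le C\int_0^\infty\P^{s/p}(X^s>t)\,\mathrm{d}t.
\end{equation}
For $s=p$ the last integral is $\E X^p$.

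For $j\ge1$, put $X_{i,j}=X_i\1(u_{j-1}<\|X_i\|\le u_j)$, so that $\P(X_{i,j}\ne0)\le2^{1-j}$. If $I$ is an interval of $2^l$ indices and $l\ge j$, then \eqref{eq:key} gives
\[\Big\|\sum_{i\in I}(X_{i,j}-\E X_{i,j})\Big\|_{L_2}\le Cu_j2^{(l-j)/\rho}.\]
For $l=j$, Lemma \ref{lem:pair}(i) gives the same bound for $\sum_{i\in I}(\|X_{i,j}\|+\E\|X_{i,j}\|)$. Let $m\ge j$. An initial segment of $\{1,\dots,2^m\}$ is a disjoint union of at most one dyadic interval of each length $2^l$, $j\le l\le m$, and a subset of one dyadic interval of length $2^j$. We bound the maximum over the $2^{m-l}$ intervals of length $2^l$ by their $\ell_2$-sum. Since $\rho<2$, this yields
\begin{equation}\label{eq:layer}
\Big\|\max_{n\le2^m}\Big\|\sum_{i\le n}(X_{i,j}-\E X_{i,j})\Big\|\,\Big\|_{L_2}
\le Cu_j\sum_{l=j}^m2^{\frac{m-l}2+\frac{l-j}\rho}\le Cu_j2^{(m-j)/\rho}.
\end{equation}

Now set
\begin{gather*}
M_m=2^{-m/p}\max_{n\le2^m}\|S_n\|,\qquad U_m=2^{-m/p}\sum_{i\le2^m}\|X_i\|\1(\|X_i\|>u_m),\\
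G_m=2^{-m/p}\sum_{j=1}^m\max_{n\le2^m}\Big\|\sum_{i\le n}(X_{i,j}-\E X_{i,j})\Big\|.
\end{gather*}
Since $\E X_i=0$, we have $M_m\le G_m+U_m+\E U_m$. By \eqref{eq:layer} and by domination,
\begin{equation}\label{eq:conv}
\|G_m\|_{L_2}\le C\sum_{j\le m}a_j2^{-(m-j)(1/p-1/\rho)},\qquad
\E U_m\le2\sum_{j>m}a_j2^{-(j-m)(1-1/p)}.
\end{equation}
Convolution with a geometrically decaying sequence preserves $\ell_s$ for every $s>0$. So if $(a_j)\in\ell_s$, then $(\|G_m\|_{L_2})\in\ell_s$, and also $(\E U_m)\in\ell_s$ when $p>1$. Note that \eqref{eq:MZ} follows from $M_m\to0$, and that \eqref{eq:pq} follows from $\sum_mM_m^q<\infty$.

Suppose first that $\E X^p<\infty$, so that $(a_j)\in\ell_p$. Define $U_m'$ like $U_m$, with the additional factor $\1(\|X_i\|\le2^{m/p})$ in each term. Since $\sum_m2^m\P(X^p>2^m)<\infty$, a.s.\ $U_m=U_m'$ for all large $m$. Also, for $s>p$,
\begin{equation}\label{eq:trunc}
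\sum_m2^{m(1-s/p)}\,\E\min\{X,2^{m/p}\}^s\le C\,\E X^p.
\end{equation}
With $s=2$ and pairwise independence, this gives $\sum_m\operatorname{Var}(U_m')<\infty$. By \eqref{eq:conv}, $\E U_m'\le\E U_m\to0$ and $\sum_m\E G_m^2<\infty$. Hence $M_m\to0$ a.s., which proves $\MZ(p,k)$.

If moreover $1<p<q\le2$, then $\sum_m\E G_m^q$ and $\sum_m(\E U_m)^q$ are finite. So is $\sum_m\E(U_m')^q$, by Lemma \ref{lem:pair}(ii) and \eqref{eq:trunc}. Thus $\sum_mM_m^q<\infty$ a.s. The case $q>2$ follows from the case $q=2$.

Finally, let $p>1$ and $q<p$, and assume \eqref{eq:moment}. Then $(a_j)\in\ell_q$ by \eqref{eq:a}, so $\sum_m\E G_m^q$ and $\sum_m(\E U_m)^q$ are finite. If $q\le1$, then $\E U_m^q\le(\E U_m)^q$. If $1<q<p$, then Lemma \ref{lem:pair}(ii) gives
\[\E U_m^q\le(\E U_m)^q+2\sum_{j>m}a_j^q2^{-(j-m)(1-q/p)}.\]
In both cases $\sum_m\E M_m^q<\infty$.
\end{proof}

\section{Sparse sets of words and the associated norms}\label{sec:words}

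In Sections \ref{sec:words}--\ref{sec:moment} we fix integers $k\ge2$ and $n\ge k+2$, and we put
\[\kappa=\sqrt{k+1},\qquad r=2+\frac1n,\qquad\delta=1-\frac2r=\frac1{2n+1}.\]
Let $V$ be a finite set and let $(e_v)_{v\in V}$ be the standard basis of $\R^V$. A \emph{word} is a vector $w\in\{0,1,-1\}^V$ whose support $V_w$ has exactly $n$ points. A set $\W$ of words is \emph{$N$-sparse} if
\begin{equation}\label{eq:sparse}
\Big|\bigcup_{w\in\D}V_w\Big|\ge\Big(n-k-\frac12\Big)|\D|\quad\text{for all }\D\subset\W\text{ with }|\D|\le N.
\end{equation}

\begin{lemma}\label{lem:design}
For every $N$ there are a finite set $V$, an $N$-sparse set $\W$ of words, and $k$-wise independent random vectors $\xi_1,\dots,\xi_n$, each uniformly distributed on $\{\pm e_v:v\in V\}$, such that
\[\P(\xi_1+\cdots+\xi_n\in\W)\ge1-1/n.\]
\end{lemma}

\begin{proof}
Let $|V|=m$, $\mathcal A=\{\pm e_v:v\in V\}$ and $\beta=1/(2n)$. We say that the letter $\pm e_v$ uses the point $v$. Choose $R=\lceil m^{k+1/4}\rceil$ strings independently and uniformly from $\mathcal A^n$. As $m\to\infty$, each of the following events has probability tending to $1$.

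(a) \emph{For each $t\le N$, any $t$ of the strings together use at least $(n-k-\frac12)t$ points.} Indeed, reveal the $nt$ letters of $t$ given strings one at a time. Each letter repeats an earlier point with conditional probability at most $nt/m$, and failure requires more than $(k+\frac12)t$ repetitions. So the probability of a failure for a given $t$ is at most $R^t2^{nt}(nt/m)^{(k+1/2)t}=O(m^{-t/4})$.

(b) \emph{The proportion of strings that use some point twice is at most $\beta$.} Indeed, the expected proportion is at most $n^2/m$.

(c) \emph{For every set $I$ of $k$ positions and every $b\in\mathcal A^I$, the proportion of strings with restriction $b$ lies between $(1-\beta3^{-n})(2m)^{-k}$ and $(1+\beta3^{-n})(2m)^{-k}$.} Indeed, the number of these strings is binomial with mean at least $2^{-k}m^{1/4}$. Chernoff's inequality and a union bound over the $\binom nk(2m)^k$ pairs $(I,b)$ apply.

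Fix strings satisfying (a)--(c). Let $\W$ consist of the sums of the letters of those strings that use $n$ different points. It is $N$-sparse by (a).

Let $h$ be the density of the empirical distribution of the $R$ strings with respect to the uniform distribution on $\mathcal A^n$. For a function $f$ on $\mathcal A^n$ and a set $H$ of positions, let $f^H$ be the conditional expectation of $f$ given the letters in $H$, under the uniform distribution. By (c), $|h^H-1|\le\beta3^{-n}$ for $|H|\le k$. Consider the Hoeffding components $h_I=\sum_{H\subset I}(-1)^{|I\setminus H|}h^H$. They satisfy $h^H=\sum_{I\subset H}h_I$, and $(h_I)^H$ equals $h_I$ if $I\subset H$ and $0$ otherwise. For $1\le|I|\le k$ we have $|h_I|\le2^{|I|}\beta3^{-n}$. Therefore
\[u=\sum_{1\le|I|\le k}h_I\]
satisfies $|u|\le\beta$, and $u^H=h^H-1$ for $|H|\le k$.

Put $g=(1-\beta)(h-u)+\beta$. Then $g\ge(1-\beta)h\ge0$, and $g^H=1$ for $|H|\le k$. A random string $(\xi_1,\dots,\xi_n)$ with density $g$ thus has $k$-wise independent uniform letters. By (b), its sum lies in $\W$ with probability at least $(1-\beta)^2\ge1-1/n$.
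\end{proof}

From now on $\W$ is a nonempty $N$-sparse set of words. A set $F\subset V$ is \emph{closed} if every $w\in\W$ with $|V_w\cap F|>k$ satisfies $V_w\subset F$. Intersections of closed sets are closed, so every $P\subset V$ lies in a smallest closed set $\overline P$. We write $\W(F)=\{w\in\W:V_w\subset F\}$.

\begin{lemma}\label{lem:closure}
If $2|P|<N$, then $|\W(\overline P)|\le2|P|$ and $|\overline P|\le2n|P|$.
\end{lemma}

\begin{proof}
Start with $F=P$ and $\D=\emptyset$. As long as there is a word $w\in\W\setminus\D$ with $|V_w\cap F|>k$, add $w$ to $\D$ and $V_w$ to $F$. The procedure ends with $F=\overline P$ and $\D=\W(\overline P)$. Each step adds at most $n-k-1$ points. So after $j\le N$ steps, \eqref{eq:sparse} gives
\[\Big(n-k-\frac12\Big)j\le|F|\le|P|+(n-k-1)j,\]
whence $j\le2|P|$. As $2|P|+1\le N$, the procedure has at most $2|P|$ steps. Both bounds follow.
\end{proof}

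A family $(A_w)_{w\in\D}$, where $\D\subset\W$, is \emph{admissible} if the sets $A_w\subset V_w$ are pairwise disjoint and $|V_w\setminus A_w|\le k+1$. By \eqref{eq:sparse} and Hall's marriage theorem, applied to $n-k-1$ copies of each $V_w$,
\begin{equation}\label{eq:hall}
\text{every $\D\subset\W$ with $|\D|\le N$ carries an admissible family.}
\end{equation}
For $x\in\R^V$ and $A\subset V$, write $\langle x,w\rangle_A=\sum_{v\in A}x(v)w(v)$. We define the seminorm
\[J(x)=\max\Big(\sum_{w\in\D}|\langle x,w\rangle_{A_w}|^r\Big)^{1/r},\]
where the maximum is over all admissible families. For $0<\gamma\le1/\kappa$, let $\Z$ be the space $\R^V$ with the norm
\begin{equation}\label{eq:norm}
\|x\|=\big(|x|_2^2+\gamma^2J(x)^2\big)^{1/2}.
\end{equation}

If the sets $B_w$ are pairwise disjoint and have at most $b$ points each, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
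\Big(\sum_w|\langle x,w\rangle_{B_w}|^r\Big)^{1/r}\le\Big(\sum_w|\langle x,w\rangle_{B_w}|^2\Big)^{1/2}\le\sqrt b\,|x|_2.
\end{equation}
From this, H\"older's inequality and the definition of $J$, we get for all $w\in\W$ and $v\in V$,
\begin{equation}\label{eq:J}
|\langle x,w\rangle_V|\le J(x)\le\min\{\sqrt n\,|x|_2,\ n|x|_r\},\qquad J(e_v)\le1.
\end{equation}

We now show that on a small closed set, $J$ is the $\ell_r$-norm of a linear image, up to a Euclidean error. A \emph{labelling} of a closed set $F$ is a family $(O_w)_{w\in\W(F)}$ of pairwise disjoint sets $O_w\subset V_w$ with $|V_w\setminus O_w|\le2k+1$. We put $O_w=\emptyset$ for $w\notin\W(F)$, and associate with the labelling the linear map
\[\Lambda:\R^V\to\ell_r(\W),\qquad\Lambda x=(\langle x,w\rangle_{O_w})_{w\in\W}.\]

\begin{lemma}\label{lem:label}
Let $F$ be closed, with $|\W(F)|\le N$.
\begin{itemize}
\item[(i)] $J(x\1_F)\le J(x)+\kappa|x|_2$ for every $x\in\R^V$.
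\item[(ii)] For every labelling of $F$ and every $x$ supported in $F$,
\[\big|J(x)-|\Lambda x|_r\big|\le3\kappa|x|_2.\]
\item[(iii)] If $F_0\subset F$ is closed, every labelling of $F_0$ extends to a labelling of $F$, and the two associated maps agree on vectors supported in $F_0$. In particular (take $F_0=\emptyset$), $F$ has a labelling.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(A_w)_{w\in\D}$ be admissible. If $w\in\W(F)$, then $\langle x\1_F,w\rangle_{A_w}=\langle x,w\rangle_{A_w}$. Otherwise $|A_w\cap F|\le k$. So (i) follows from \eqref{eq:CS}.

If $x$ is supported in $F$, then for $w\in\D$,
\[\langle x,w\rangle_{A_w}-(\Lambda x)_w=\langle x,w\rangle_{(A_w\cap F)\setminus O_w}-\langle x,w\rangle_{O_w\setminus A_w}.\]
The sets $(A_w\cap F)\setminus O_w$ are pairwise disjoint and have at most $2k+1$ points. The sets $O_w\setminus A_w$ are pairwise disjoint and have at most $k+1$ points. By \eqref{eq:CS}, the left side has norm at most $3\kappa|x|_2$ in $\ell_r(\D)$. Maximizing over admissible families gives $J(x)\le|\Lambda x|_r+3\kappa|x|_2$. Choosing an admissible family with $\D=\W(F)$, as \eqref{eq:hall} permits, gives $|\Lambda x|_r\le J(x)+3\kappa|x|_2$. This proves (ii).

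For (iii), choose an admissible family $(A_w)$ on $\D=\W(F)\setminus\W(F_0)$, and put $O_w=A_w\setminus F_0$ for $w\in\D$. Since $F_0$ is closed, $|V_w\cap F_0|\le k$ for these $w$, and so $|V_w\setminus O_w|\le2k+1$. The new sets are pairwise disjoint and avoid $F_0$, which contains the old ones.
\end{proof}

Combining (i) and (ii), we obtain
\begin{equation}\label{eq:proj}
|\Lambda(x\1_F)|_r\le J(x)+4\kappa|x|_2\quad\text{for all }x\in\R^V.
\end{equation}
In the next two sections, ``$N$ is large'' means that $N$ exceeds a number depending only on $n$ and $k$.

\section{Type, cotype and the UMD property}\label{sec:geometry}

\begin{theorem}\label{thm:geometry}
If $N$ is large, then the type $2$, cotype $r$ and UMD constants of $\Z$ are bounded by an absolute constant.
\end{theorem}

All these constants are defined with second moments. We compare $\Z$ with
\[\Y=\ell_2(V)\oplus_2\ell_r(\W),\]
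for which the three constants are bounded by an absolute constant because $2<r<3$. Let $\varepsilon_1,\dots,\varepsilon_m$ be independent Rademacher variables. A sequence $x_1,\dots,x_m$ is \emph{predictable} if each $x_i$ is a function of $\varepsilon_1,\dots,\varepsilon_{i-1}$.

\begin{lemma}\label{lem:linear}
Let $N$ be large, and let $x_1,\dots,x_m\in\Z$ be predictable with $\sum_i|x_i|_2^2\le\lambda^2$ everywhere, where $\lambda>0$. Put $\lambda'=\lambda/\sqrt{n+1}$. There is a predictable sequence $y_1,\dots,y_m\in\Y$, deterministic if the $x_i$ are, such that
\begin{equation}\label{eq:lin1}
\|y_i\|\le5\|x_i\|,\qquad\Big(\sum_i\|x_i\|^r\Big)^{1/r}\le4\Big(\sum_i\|y_i\|^r\Big)^{1/r}+\lambda',
\end{equation}
and such that, for all signs $\theta_i$, the sums $f=\sum_i\theta_i\varepsilon_ix_i$ and $\hat f=\sum_i\theta_i\varepsilon_iy_i$ satisfy
\begin{equation}\label{eq:lin2}
\|f\|_{L_2(\Z)}\le4\|\hat f\|_{L_2(\Y)}+\lambda',\qquad\|\hat f\|_{L_2(\Y)}\le4\|f\|_{L_2(\Z)}+\lambda'.
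\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $2n\eta^{\delta/2}\le(n+1)^{-1/2}$, and let $N>2/\eta$. Let $F_i$ be the closure of
\[\Big\{v\in V:\sum_{j\le i}x_j(v)^2>\eta\lambda^2\Big\},\]
a set of at most $1/\eta$ points. The sets $F_i$ are increasing and predictable, and $|\W(F_i)|\le N$ by Lemma \ref{lem:closure}. Using Lemma \ref{lem:label}(iii) with a fixed rule of choice, label $F_1,F_2,\dots,F_m$ successively. The associated maps $\Lambda_i$ are predictable. Put
\[x_i'=x_i\1_{F_i},\qquad x_i''=x_i-x_i',\qquad y_i=(x_i,\gamma\Lambda_ix_i').\]
Then $y_i$ is predictable, and $\Lambda_ix_i'=\Lambda_mx_i'$.

Let $s_v^2=\sum_ix_i''(v)^2$. The indices $i$ with $v\notin F_i$ form an initial segment, so $s_v^2\le\eta\lambda^2$. Also $\sum_vs_v^2\le\lambda^2$. Hence
\begin{equation}\label{eq:light}
\Big(\sum_i|x_i''|_r^r\Big)^{1/r}\le\Big(\sum_vs_v^r\Big)^{1/r}\le\eta^{\delta/2}\lambda\le\frac{\lambda'}{2n}.
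\end{equation}
Since $\gamma\kappa\le1$, the first inequality in \eqref{eq:lin1} follows from \eqref{eq:proj}. By Lemma \ref{lem:label}(ii) and \eqref{eq:J},
\[\|x_i\|\le\|y_i\|+3|x_i'|_2+n|x_i''|_r\le4\|y_i\|+n|x_i''|_r.\]
Together with \eqref{eq:light}, this gives the second inequality in \eqref{eq:lin1}.

Write $f=f'+f''$, where $f'=\sum_i\theta_i\varepsilon_ix_i'$. Then $f'$ is supported in $F_m$, and $\hat f=(f,\gamma\Lambda_mf')$. By Lemma \ref{lem:label}(ii) and \eqref{eq:J},
\begin{equation}\label{eq:compare}
\big|\,\|f\|-\|\hat f\|\,\big|\le\gamma\big|J(f)-|\Lambda_mf'|_r\big|\le3|f'|_2+n|f''|_r.
\end{equation}
Orthogonality of martingale differences gives $\E|f'|_2^2\le\E|f|_2^2$, and $|f|_2$ is at most both $\|f\|$ and $\|\hat f\|$. Burkholder's inequality, whose constant is $r-1\le2$, gives $\E|f''(v)|^r\le2^r\E s_v^r$ for every $v$. Hence $n\|f''\|_{L_r(\ell_r)}\le\lambda'$ by \eqref{eq:light}. Taking $L_2$-norms in \eqref{eq:compare} proves \eqref{eq:lin2}.
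\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
For deterministic $x_i$, apply Lemma \ref{lem:linear} with $\lambda^2=\sum_i|x_i|_2^2$. Note that $\lambda^2$ is at most both $\sum_i\|x_i\|^2$ and $\E\|\sum_i\varepsilon_ix_i\|^2$. So \eqref{eq:lin1} and \eqref{eq:lin2} transfer the type $2$ and cotype $r$ inequalities from $\Y$ to $\Z$.

The UMD constant can be computed on Walsh--Paley martingales (see \cite[Section 4.2]{HNVW}). So let $(x_i)$ be predictable, let $\theta_i$ be signs, and put $f_j=\sum_{i\le j}\varepsilon_ix_i$ and $g_j=\sum_{i\le j}\theta_i\varepsilon_ix_i$. We first prove that, for an absolute constant $C_0\ge1$,
\begin{equation}\label{eq:L2L1}
\E\|g_m\|\le C_0\|f_m\|_{L_2(\Z)}.
\end{equation}
Assume $\|f_m\|_{L_2(\Z)}=1$, so that $\E\sum_i|x_i|_2^2\le1$. Let $\lambda=\sqrt{n+1}$ and
\[\tilde x_i=x_i\1\Big(\sum_{j\le i}|x_j|_2^2\le\lambda^2\Big).\]
This sequence is predictable, and the corresponding martingales $\tilde f$ and $\tilde g$ are obtained from $f$ and $g$ by stopping. In particular $\|\tilde f_m\|_{L_2(\Z)}\le1$. By \eqref{eq:lin2}, with $\lambda'=1$, and the UMD inequality in $\Y$, we get $\|\tilde g_m\|_{L_2(\Z)}\le C$. Moreover $\P(g_m\ne\tilde g_m)\le\lambda^{-2}$, while \eqref{eq:J} gives $\E\|g_m\|^2\le(n+1)\E|g_m|_2^2\le\lambda^2$. The Cauchy--Schwarz inequality now gives $\E\|g_m\|\le C+1$, which is \eqref{eq:L2L1}.

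We finish with Burkholder's good-$\lambda$ argument \cite{Burkholder}. Let $f^*=\max_j\|f_j\|$, $g^*=\max_j\|g_j\|$ and $b=1/(64C_0)$. For $t>0$, define the stopping times
\[\sigma=\inf\{j:\|g_j\|>t\},\qquad
\tau=\min\{j\ge0:\|f_j\|>bt,\text{ or }\|x_{j+1}\|>2bt,\text{ or }j=m\}.\]
Fix $j$ and condition on values of $\varepsilon_1,\dots,\varepsilon_j$ for which $\sigma=j$. The sum $\sum_{\sigma<i\le\tau}\varepsilon_ix_i$ is then the final value of a Walsh--Paley martingale, and its norm is at most $4bt$. By \eqref{eq:L2L1} and Doob's inequality, the maximal function of its transform exceeds $t/2$ with conditional probability at most $8C_0b=1/8$. On the event $\{g^*>2t,\ f^*\le bt\}$ we have $\tau=m$ and $\|g_\sigma\|\le t+2bt\le3t/2$, so that this maximal function does exceed $t/2$. Therefore
\[\P(g^*>2t)\le\tfrac18\P(g^*>t)+\P(f^*>bt).\]
Integrating against $2t\,\mathrm{d}t$ and using Doob's inequality again, we obtain
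\[\E(g^*)^2\le8b^{-2}\E(f^*)^2\le32b^{-2}\E\|f_m\|^2.\qedhere\]
\end{proof}

\section{Moment inequalities under pairwise and $(k+1)$-wise independence}\label{sec:moment}

\begin{theorem}\label{thm:moment}
Let $N$ be large, let $0\le\alpha\le1/2$, and take $\gamma=n^{-\alpha}/\kappa$ in \eqref{eq:norm}. Let $X_1,\dots,X_m$ be square integrable $\Z$-valued random variables, let $\mu$ be as in \eqref{eq:mu}, and put $D=\sum_i(X_i-\E X_i)$.
\begin{itemize}
\item[(i)] If the $X_i$ are pairwise independent, then
\[\E\|D\|^2\le C(\mu^\delta+\mu^{1-2\alpha})\sum_i\E\|X_i\|^2.\]
\item[(ii)] If the $X_i$ are $(k+1)$-wise independent, then
\[\E\|D\|^2\le Ck^2\mu^\delta\sum_i\E\|X_i\|^2.\]
\end{itemize}
\end{theorem}

The next lemma explains why the order $k+1$ is special. Call a tuple $(v_0,\dots,v_k)\in V^{k+1}$, with repetitions allowed, \emph{aligned} if all its entries lie in $V_w$ for one $w\in\W$.

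\begin{lemma}\label{lem:aligned}
Let $\nu$ be a measure on $V$ with $\nu(V)\le1$ and $\nu(v)\le\eta$ for all $v$. For every integer $M$ with $k<M<N/2$, the set of aligned tuples has $\nu^{\otimes(k+1)}$-measure at most
\[\phi(M,\eta)=M^2\eta+\frac{2Mn^{k+1}}{(M-k)^{k+1}}.\]
\end{lemma}

\begin{proof}
Make $\nu$ a probability measure by adding a point that belongs to no word, and take independent samples $\zeta_1,\dots,\zeta_M$. The measure in question is the expected proportion of those tuples $(i_0,\dots,i_k)$ of distinct indices for which $(\zeta_{i_0},\dots,\zeta_{i_k})$ is aligned. There are at least $(M-k)^{k+1}$ tuples of distinct indices.

The probability that two samples coincide at a point of $V$ is at most $M^2\eta$. Suppose that this does not happen, and let $P$ be the set of samples in $V$. An aligned tuple of samples then consists of $k+1$ different points of $P$, so the word containing it belongs to $\W(\overline P)$. By Lemma \ref{lem:closure} there are at most $2M$ such words, and each accounts for at most $n^{k+1}$ tuples.
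\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
By homogeneity, assume $\sum_i\E|X_i|_2^2=1$. Then $\E|D|_2^2\le1$, and by \eqref{eq:J},
\[\E\|D\|^2\le2n^{1-2\alpha}.\]
This proves (i) when $\mu>n$. It proves (ii) when $\mu>\mu_0:=n^{2n+1}$, since $\mu_0^\delta=n$. So let $\mu\le\mu_0$, and put $\Sigma=\sum_i\E J(X_i)^2$. We will show that
\begin{equation}\label{eq:goal}
\E J(D)^2\le
\begin{cases}
C(\mu^\delta\Sigma+\kappa^2\mu)&\text{ in case (i)},\\
Ck^2\mu^\delta(\Sigma+\kappa^2)&\text{ in case (ii)}.
\end{cases}
\end{equation}
The theorem follows upon multiplying by $\gamma^2$. Indeed, $1+\gamma^2\Sigma=\sum_i\E\|X_i\|^2$ and $\gamma^2\kappa^2=n^{-2\alpha}\le1$, and in case (i) we have $n^{-2\alpha}\mu\le\mu^{1-2\alpha}$ for $\mu\le n$.

\emph{Step 1: decomposition.} Choose an integer $t$ with $n^2\mu_0t^{-\delta}\le1$, and put $K=1+t\mu_0$. Next choose $M>k$ large and then $\eta>0$ small, so that
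\begin{equation}\label{eq:choice}
4n^2t\eta\le1,\qquad(k+1)nK^{k+1}\phi(M,\eta)\le1.
\end{equation}
These choices depend only on $n$ and $k$. Let $N>2\max\{M,t,K/\eta\}$.

Let $T_i^0$ be the set of the $t$ nonzero coordinates of $X_i$ that are largest in absolute value, or all nonzero coordinates if there are fewer than $t$. Ties are broken by a fixed order on $V$. Define a measure on $V$ by
\[\nu(v)=\sum_i\big(\E X_i(v)^2+\P(v\in T_i^0)\big).\]
Then $\nu(V)\le K$. Let $F$ be the closure of $\{v:\nu(v)>\eta\}$. This set is deterministic, and $|\W(F)|\le N$ by Lemma \ref{lem:closure}. Let $\Lambda$ be the map associated with a labelling of $F$. Put $T_i=T_i^0\setminus F$ and
\[H_i=X_i\1_F,\qquad Y_i=X_i\1_{T_i},\qquad R_i=X_i-H_i-Y_i.\]
Each of these is a function of $X_i$ that vanishes when $X_i=0$.

\emph{Step 2: the terms $H_i$ and $R_i$.} By Lemma \ref{lem:label}(ii), Lemma \ref{lem:pair}(iii) and \eqref{eq:proj},
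\begin{equation}\label{eq:H}
\begin{split}
\E J\Big(\sum_i(H_i-\E H_i)\Big)^2&\le2\,\E\Big|\sum_i(\Lambda H_i-\E\Lambda H_i)\Big|_r^2+18\kappa^2\\
&\le C\mu^\delta(\Sigma+\kappa^2).
\end{split}
\end{equation}
Since $|R_i|_\infty\le t^{-1/2}|X_i|_2$, we have $|R_i|_r\le t^{-\delta/2}|X_i|_2$. Hence $J(R_i)\le\mu_0^{-1/2}|X_i|_2$ by \eqref{eq:J}, and Lemma \ref{lem:pair}(i) gives
\begin{equation}\label{eq:R}
\E J\Big(\sum_iR_i\Big)^2\le1.
\end{equation}
Also, by Lemma \ref{lem:label}(i), $J(Y_i)\le J(X_i)+J(H_i)+J(R_i)\le2J(X_i)+2\kappa|X_i|_2$. Thus
\begin{equation}\label{eq:Y1}
\sum_i\E J(Y_i)^2\le8(\Sigma+\kappa^2).
\end{equation}

\emph{Step 3: a pointwise bound for $J(\sum_iY_i)$.} Fix an outcome and an admissible family $(A_w)_{w\in\D}$, and put $a_{iw}=\langle Y_i,w\rangle_{A_w}$. We define a number $h$, index sets $I_w$, and counts $Q_i(v)$ as follows.

In case (i), let $h=1$ and $I_w=\{i:|T_i\cap A_w|>k\}$. Let $Q_i(v)$ be the number of $j\ne i$ with $T_j\cap\overline{T_i}\ne\emptyset$.

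In case (ii), let $h=k$ and $I_w=\{i:T_i\cap A_w\ne\emptyset\}$. Let $Q_i(v)$ be the number of choices of distinct indices $j_1,\dots,j_k$, all different from $i$, and of points $v_l\in T_{j_l}$, $1\le l\le k$, such that $(v,v_1,\dots,v_k)$ is aligned.

In both cases $Q_i(v)$ does not depend on the admissible family. If $|I_w|>h$, $i\in I_w$ and $v\in A_w$, then
\begin{equation}\label{eq:count}
Q_i(v)\ge\binom{|I_w|-1}{h}\ge|I_w|-h\ge\frac{|I_w|}{h+1}.
\end{equation}
For the first inequality in case (i), note that $i\in I_w$ implies $V_w\subset\overline{T_i}$.

We estimate the norm of $(\sum_ia_{iw})_w$ in $\ell_r(\D)$ in three parts. First, the terms with $i\notin I_w$ vanish in case (ii). In case (i) they contribute at most $\sqrt k\sum_i|Y_i|_2$, by \eqref{eq:CS} and the triangle inequality. Second, the terms with $i\in I_w$ and $|I_w|\le h$ contribute at most
\[h\Big(\sum_i\sum_w|a_{iw}|^r\Big)^{1/r}\le h\Big(\sum_iJ(Y_i)^2\Big)^{1/2}.\]
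Third, $a_{iw}^2\le n\sum_{v\in A_w}Y_i(v)^2$. So \eqref{eq:count} and the disjointness of the $A_w$ give
\[\sum_{w:|I_w|>h}\Big(\sum_{i\in I_w}a_{iw}\Big)^2\le\sum_{w:|I_w|>h}|I_w|\sum_{i\in I_w}a_{iw}^2\le\Delta,\]
where
\[\Delta=(h+1)n\sum_i\sum_vY_i(v)^2Q_i(v).\]
Maximizing over admissible families, we conclude that
\begin{equation}\label{eq:Y2}
J\Big(\sum_iY_i\Big)\le\sqrt k\sum_i|Y_i|_2+h\Big(\sum_iJ(Y_i)^2\Big)^{1/2}+\Delta^{1/2},
\end{equation}
and that the first term can be omitted in case (ii).

\emph{Step 4: $\E\Delta\le1$.} Let $\nu'=\nu\1_{V\setminus F}$. For every $v$ we have $\nu'(v)\le\eta$,
\[\sum_i\E Y_i(v)^2\le\nu'(v),\qquad\text{and}\qquad\sum_j\P(v\in T_j)\le\nu'(v).\]
In case (i), pairwise independence and Lemma \ref{lem:closure} give
\[\E(Q_i(v)\mid X_i)\le\sum_{u\in\overline{T_i}}\sum_{j\ne i}\P(u\in T_j)\le2nt\eta,\]
so $\E\Delta\le4n^2t\eta$. In case (ii), $\Delta/((k+1)n)$ is a sum of products
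\[Y_i(v)^2\,\1(v_1\in T_{j_1})\cdots\1(v_k\in T_{j_k})\]
with $k+1$ independent factors. Therefore, by Lemma \ref{lem:aligned} applied to $\nu'/K$,
\[\E\Delta\le(k+1)n\sum_{(v_0,\dots,v_k)\text{ aligned}}\nu'(v_0)\cdots\nu'(v_k)\le(k+1)nK^{k+1}\phi(M,\eta).\]
In both cases $\E\Delta\le1$ by \eqref{eq:choice}.

Combining this with \eqref{eq:Y1}, \eqref{eq:Y2} and Lemma \ref{lem:pair}(i), we see that $\E J(\sum_iY_i)^2$ is at most $C(\Sigma+\kappa^2\mu)$ in case (i), and at most $Ck^2(\Sigma+\kappa^2)$ in case (ii). By Jensen's inequality, centering the $Y_i$ and the $R_i$ increases these bounds and \eqref{eq:R} by a factor of at most $4$. Together with \eqref{eq:H}, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $k\ge2$ and $n\ge k+2$, choose $N$ large enough for Theorems \ref{thm:geometry} and \ref{thm:moment}, and take $V$ and $\W$ from Lemma \ref{lem:design}. Let $\Z_{n,k}$ be the space \eqref{eq:norm} with
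\[\gamma=\frac{n^{-\alpha_k}}{\sqrt{k+1}},\qquad\alpha_k=1-\frac1{p_k}\in\Big[0,\frac12\Big].\]
Define
\[\B=\Big(\bigoplus_{k\ge2}\ \bigoplus_{n\ge k+2}\Z_{n,k}\Big)_{\ell_2}.\]

\emph{Geometry.} Uniform bounds on the type $2$, cotype $s$ and UMD constants pass to $\ell_2$-sums. So Theorem \ref{thm:geometry} shows that $\B$ is a UMD space of type $2$. Given $s>2$, all but finitely many of the finite-dimensional summands satisfy $2+1/n\le s$. Hence $\B$ has cotype $s$.

\emph{The laws hold below the critical exponent.} Fix an order of independence $\ell\ge2$, and let $1\le p<\rho<p_\ell$. We verify \eqref{eq:key} for $\ell$-wise independent families. It suffices to do this in each $\Z_{n,k}$ with a constant independent of $n$ and $k$, because the squared norms add up and projecting onto a summand does not increase $\mu$.

Only finitely many summands satisfy $1/(2n+1)>2/\rho-1$. They are isomorphic to Hilbert spaces, so \eqref{eq:key} holds in them by orthogonality. Consider the other summands. If $k\ge\ell$, then
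\[1-2\alpha_k=2/p_k-1\le2/p_\ell-1<2/\rho-1,\]
and Theorem \ref{thm:moment}(i) applies. If $k<\ell$, the family is $(k+1)$-wise independent, and Theorem \ref{thm:moment}(ii) applies with constant at most $C\ell^2$. Thus \eqref{eq:key} holds in $\B$. Proposition \ref{prop:laws} gives the ``if'' parts of (i) and (ii).

\emph{The sequences in} (iii). Fix $k$. By a \emph{block of length $n$} we mean a copy of the vectors $\xi_1,\dots,\xi_n$ of Lemma \ref{lem:design}, placed in $\Z_{n,k}$. They are $k$-wise independent and symmetric, and $\|\xi_i\|\le\sqrt2$. Call the block \emph{good} if its sum $w$ belongs to $\W$. This has probability at least $1-1/n$. In a good block the $\xi_i$ have disjoint supports, so $\langle\xi_1+\cdots+\xi_l,w\rangle_V=l$. By \eqref{eq:J},
\begin{equation}\label{eq:good}
\|\xi_1+\cdots+\xi_l\|\ge\frac{l\,n^{1/p_k-1}}{\sqrt{k+1}},\qquad1\le l\le n.
\end{equation}

For the first sequence, take independent blocks of length $2^j$ for all $j$ with $2^j\ge k+2$. Let $X_{2^j},\dots,X_{2^{j+1}-1}$ be the terms of the block of length $2^j$, divided by $2$, and let the remaining initial terms be $0$. This sequence is $k$-wise independent and symmetric, and it lies in the unit ball. By the Borel--Cantelli lemma, a.s.\ all but finitely many blocks are good. If $2^{j+1}\le n<2^{j+2}$, the component of $S_n$ in $\Z_{2^j,k}$ is half the sum of the block of length $2^j$. So by \eqref{eq:good}, a.s.\ for all large $n$,
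\[\|S_n\|\ge\frac{2^{j/p_k}}{2\sqrt{k+1}}\ge\frac{n^{1/p_k}}{8\sqrt{k+1}}.\]
For this sequence \eqref{eq:MZ} and \eqref{eq:pq} fail whenever $p\ge p_k$. This proves the ``only if'' parts of (i) and (ii).

For the second sequence, let $n_1<n_2<\cdots$ be integers with $n_j\ge(k+2)2^j$. For each $j\ge2$, let $\{\xi_i^{(j)},i\ge1\}$ be a concatenation of blocks of length $n_j$, all blocks for all $j$ being independent. Put
\[X_i=\sum_{j\ge2}\frac1{2j}\,\xi_i^{(j)}.\]
These variables are identically distributed, symmetric and $k$-wise independent, and $\|X_i\|^2\le\sum_{j\ge2}1/(2j^2)\le1$. Almost surely, the first block of length $n_j$ is good for all large $j$. For such $j$, \eqref{eq:good} gives
\begin{equation}\label{eq:iid}
\|S_n\|\ge\frac{n\,n_j^{1/p_k-1}}{2j\sqrt{k+1}}\qquad\text{for }n_{j-1}<n\le n_j.
\end{equation}
If $n_j=(k+2)2^j$, then $n_j<2n$ and $j\le\log_2n$ in \eqref{eq:iid}. So the right side is at least $n^{1/p_k}/(4\sqrt{k+1}\log_2n)$. This completes the proof of (iii).
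\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Take the space above with $p_k=1$ for all $k$. Part (i) is contained in Theorem \ref{thm:main}(iii).

For (ii), if $n\ge k+2$, take a block of length $n$ divided by $2$. By \eqref{eq:good},
\[\E\|S_n\|\ge\Big(1-\frac1n\Big)\frac{n}{2\sqrt{k+1}}\ge\frac{n}{3\sqrt{k+1}}.\]
If $n\le k+1$, take $X_i=\varepsilon_ie_{v_i}/2$, with independent signs and $n$ different points $v_i$ in one summand. Then $\|S_n\|\ge\sqrt n/2\ge n/(2\sqrt{k+1})$.

For (iii), choose the $n_j$ so large that $\delta_n\le1/(2j\sqrt{k+1})$ for all $j\ge2$ and $n>n_{j-1}$, and apply \eqref{eq:iid}.
\end{proof}

\section{Further remarks}\label{sec:remark}

The stable type can be prescribed together with the exponents $p_k$. If $\sup_kp_k\le p_\infty<2$, replace $\B$ by $\B\oplus_2\ell_{p_\infty}$. By Lemma \ref{lem:pair}(iii), statements (i)--(iii) of Theorem \ref{thm:main} remain true, and the new space has stable type $p$ exactly when $p<p_\infty$.

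A partial loss under pairwise independence is easy to produce in classical spaces. If $w_1,w_2,\dots$ are the nonconstant Walsh functions, then the random variables $X_i(\omega)=w_i(\omega)w_i\in L_r$, $2<r<\infty$, are pairwise independent, and $\|S_n\|$ has order $n^{1-1/r}$ for $n=2^j-1$. A total failure, however, cannot occur in these spaces. The proof of Lemma \ref{lem:pair}(iii) works in any complex interpolation space between a Hilbert space and a Banach space, and gives \eqref{eq:key} there with $k=2$ and some $\rho>1$. This covers the reflexive $L_r$-spaces and Schatten classes, and by \cite{Pisier79} all B-convex Banach lattices. That is why Theorem \ref{thm:failure} requires a new norm.

We have not treated the $(p,q)$-type SLLN in the borderline cases $q=p$ and $p=1$, where further conditions appear already for independent summands \cite{LQR16}. It would also be interesting to describe the spaces with $\MZ(1,k)$ by forbidden finite-dimensional configurations, in the way that the spaces $\ell_1^n$ describe B-convexity. By Corollary \ref{cor:threshold}, any such description has to be different for each $k$.

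\end{document}
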